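\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{{\cal C}}
\newcommand{\cT}{{\cal T}}
\newcommand{\supp}{\mathop{\rm supp}\nolimits}
\newcommand{\spec}{\mathop{\rm spec}\nolimits}
\newcommand{\pf}[1][Proof]{\noindent{\bf #1.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem{ex}[defin]{Example}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{rem}[defin]{Remark}

\begin{document}

\title{Sharp Transference in Spaces of Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The transference method of Calder\'on and of Coifman and Weiss
\cite{cal,cw} turns a bound for a convolution operator on a group into
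a bound for the corresponding average of a strongly continuous
representation.  Asmar, Montgomery-Smith and Saeki \cite{amss} adapted
it to spaces of measures, where strong continuity is not available, and
deduced the theorems of Bochner, de Leeuw--Glicksberg and Forelli on
analytic measures.  Their principle was later applied, in the same
form, to groups with ordered duals \cite{am2}.

Our aim is to determine how far this principle extends.  It starts from
a convolution inequality for integrable functions with spectrum in a
set $S$, and it requires $S$ to be a `$\cT$-set'.  That requirement
excludes every nonempty compact subset of $\R^d$, and even the
complement of a bounded open interval.  We prove an inequality for
arbitrary $S$, show that it involves exactly the right multiplier norm,
and find the best possible dependence on the bound of the
representation.  We then show that the original hypothesis suffices,
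with no loss in the constant, when $S$ is a convex body, a locally
finite union of intervals, or a smooth domain in the plane.

The difficulty lies at the boundary of $S$.  The Fourier transform of an
integrable function with spectrum in $S$ vanishes there, whereas a
measure may have all of its spectrum there.  In \cite{amss} the spectrum
is moved into the interior by a small translation.  For
$S=[0,1]\cup[2,3]$ no affine map near the identity will do this.  We
move different parts of the spectrum in opposite directions.  This costs
nothing, because the Riesz projection is {\em unbounded\/} on $L^1$.  In
the plane the spectrum must first be cut into pieces, and we show that
the cuts can be made at boundary points which the measure does not
notice.

Let us fix notation, following \cite{amss}.  The letter $G$ stands for a
locally compact abelian group, $\Gamma$ for its dual, and $M(G)$ for its
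measure algebra.  We write
$\widehat\nu(\gamma)=\int\overline\gamma\,d\nu$, and $S^\circ$ for the
interior of $S$.  Given a sigma algebra $\Sigma$ on a set $\Omega$, the
complex measures on $\Sigma$ form a Banach space $M(\Sigma)$ under the
total variation norm.  We consider representations $T=(T_t)_{t\in G}$ by
isomorphisms of $M(\Sigma)$ with
\begin{equation}
\|T_t\|\le c\qquad(t\in G).
\label{bound}
\end{equation}
One calls $\mu\in M(\Sigma)$ {\em weakly measurable\/} if all the
functions $t\mapsto T_t\mu(A)$, $A\in\Sigma$, are Borel.  For such $\mu$
and for $\nu\in M(G)$, put
$$\nu*_T\mu(A)=\int_G T_{-t}\mu(A)\,d\nu(t).$$
It is a standing assumption that $T_t(\nu*_T\mu)=\nu*_T(T_t\mu)$.  Then
$\nu*_T\mu$ is weakly measurable,
$\|\nu*_T\mu\|\le c\|\nu\|\|\mu\|$, and
$\sigma*_T(\nu*_T\mu)=(\sigma*\nu)*_T\mu$; see \cite{am1,amss}.  The
{\em spectrum\/} $\spec_T(\mu)$ is the set of common zeros of the
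transforms $\widehat f$ of those $f\in L^1(G)$ for which $f*_T\mu=0$.
The next two notions come from \cite{amss}.

\begin{defin}
The representation $T$ is sup path attaining, with constant $C$, if each
weakly measurable $\mu$ satisfies
\begin{equation}
\|\mu\|\le C\sup_h\Big\|\,t\mapsto\int_\Omega h\,d(T_t\mu)\Big\|_{L^\infty(G)},
\label{spa}
\end{equation}
where $h$ runs over the measurable functions with $|h|\le1$.
\end{defin}

Here $L^\infty(G)$ is the dual of $L^1(G)$, so locally null sets are
ignored.  Translations of regular Borel measures on a group, and jointly
continuous actions on the Baire measures of a compact space, are sup
path attaining with $c=C=1$ \cite[Examples 2.1 and 2.2]{amss}.

\begin{defin}
A set $S\subset\Gamma$ is a $\cT$-set if for each compact $K\subset S$
the inclusion $K+W\subset S$ holds for nonempty open sets $W$ lying in
arbitrarily small neighborhoods of $0$.
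\end{defin}

Write $L^1_S$ for the space of $f\in L^1(G)$ with $\widehat f=0$ off $S$,
and put
$$n_S(\nu)=\sup\{\|\nu*f\|_1:\ f\in L^1_S,\ \|f\|_1\le1\}.$$
In this notation, \cite[Theorem 1.6]{amss} asserts that
\begin{equation}
\|\nu*_T\mu\|\le c^3C\,n_S(\nu)\,\|\mu\|
\label{old}
\end{equation}
when $T$ is sup path attaining, $S$ is a $\cT$-set, and $\mu$ is weakly
measurable with $\spec_T(\mu)\subset S$.  For a general set, $n_S$ has
to be replaced by the following quantity.

\begin{defin}
The outer norm of $\nu\in M(G)$ on $S\subset\Gamma$ is
$$N_S(\nu)=\sup_{K\subset S\ {\rm compact}}\ \ \inf_{U\supset K\ {\rm open}}\ n_U(\nu).$$
We call $S$ a transference set if $N_S(\nu)\le n_S(\nu)$ for all
$\nu\in M(G)$.
\end{defin}

We can now state the main theorem.

\begin{thm}
\label{main}
(i) Let $T$ be a sup path attaining representation of $G$, let $S$ be
any subset of $\Gamma$, and let $\nu\in M(G)$.  Every weakly measurable
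$\mu$ with $\spec_T(\mu)\subset S$ satisfies
\begin{equation}
\|\nu*_T\mu\|\le c^2C\,N_S(\nu)\,\|\mu\|.
\label{new}
\end{equation}
(ii) The factor $N_S(\nu)$ is exact.  Each $G$ has a sup path attaining
representation $R$ with $c=C=1$ such that, for all $S$ and $\nu$,
$$N_S(\nu)=\sup\{\|\nu*_R\mu\|:\ \|\mu\|\le1,\ \spec_R(\mu)\subset S\}.$$
(iii) The factor $c^2$ is best possible for every $c\ge1$.  Given
$\epsilon>0$, there are a finite group $G$, a representation $T$
satisfying (\ref{bound}) and (\ref{spa}) with $C=1$, a $\cT$-set $S$,
and measures $\nu$, $\mu$ such that
$$N_S(\nu)=n_S(\nu)\le1,\quad \spec_T(\mu)\subset S,\quad \|\mu\|=1,\quad
\|\nu*_T\mu\|\ge c^2-\epsilon.$$
\end{thm}

By (i) and (ii), the transference sets are precisely the sets for which
(\ref{old}) is always true, and for all of them it is true with $c^2$ in
place of $c^3$.  Our second theorem shows that they go well beyond the
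$\cT$-sets.  By a {\em closed $\cC^2$ domain\/} we mean a closed set
which, near each boundary point, has the form $\{\varrho\ge0\}$ with
$\varrho$ of class $\cC^2$ and $\nabla\varrho\ne0$.  It need not be
bounded or connected.

\begin{thm}
\label{sets}
The following are transference sets:\\
(a) every $\cT$-set;\\
(b) every convex subset of $\R^d$ with nonempty interior;\\
(c) every set $\psi^{-1}(E)$, where $\psi:\Gamma\to\R$ is a continuous
homomorphism and $E$ is a locally finite union of nondegenerate
intervals;\\
(d) every closed $\cC^2$ domain in $\R^2$.\\
Consequently, if $S$ is one of these sets and $\|\nu*f\|_1\le\|f\|_1$ for
all $f\in L^1_S$, then $\|\nu*_T\mu\|\le c^2C\|\mu\|$ for all $T$ and
$\mu$ as in Theorem \ref{main}(i).
\end{thm}

For instance, if $\nu$ acts contractively on $L^1_{[0,1]\cup[2,3]}(\R)$,
then the multiplier $\widehat\nu$ is contractive on the span of
$1,z,z^2,z^3$ in $L^1(\T)$.  This is a restriction theorem of de Leeuw's
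type \cite{dl} in which all the frequencies lie on the boundary.  Some
regularity is needed in (c) and (d).  Example \ref{counter} gives a
finite union of disjoint triangles that is not a transference set.  It
also gives a compact subset of $\R$, equal to the closure of its
interior, for which transference fails with every constant.

The proof of Theorem \ref{main}(i) is that of \cite{amss}, arranged so as
to separate the role of $S$ and to save a factor of $c$.  The new
arguments are those for parts (ii) and (iii), for Theorem
\ref{sets}(c) and (d), and for the examples.  For strongly continuous
representations the upper bound $c^2$ is familiar from \cite{cw,bgm}; see
\cite{haase} for a general account.  Those theorems use the norm of $\nu$
on a whole $L^p$ space, which for $p=1$ is just $\|\nu\|$.  Transference
on Hardy and Sobolev spaces is studied in \cite{cs}.  We leave open
whether the factor $C$ in (\ref{new}) is optimal when $C>1$, and whether
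(d) holds in $\R^d$ for $d\ge3$.

\section{A Universal Representation}

We begin with some standard facts.  For weakly measurable $\mu$,
\begin{equation}
\spec_T(\nu*_T\mu)\subset\supp\widehat\nu\cap\spec_T(\mu)
\label{specconv}
\end{equation}
by \cite[Lemma 3.2]{amss}.  A closed ideal of $L^1(G)$ contains every
function whose transform vanishes on a neighborhood of its zero set
\cite[Section 7.2]{rudin}.  Hence
\begin{equation}
f*_T\mu=0\quad\mbox{if $f\in L^1(G)$ and $\widehat f=0$ on a
neighborhood of $\spec_T(\mu)$.}
\label{kill}
\end{equation}
Say that $\mu$ is {\em $T$-continuous\/} if $t\mapsto T_t\mu$ is norm
continuous.  Every measure $f*_T\mu$ with $f\in L^1(G)$ has this
property, since $T_t(f*_T\mu)=f(\cdot+t)*_T\mu$.  If $\mu$ is
$T$-continuous, $v\in L^1(G)$, and $\widehat v=1$ near $\spec_T(\mu)$,
then $v*_T\mu=\mu$.  Indeed, apply (\ref{kill}) to $k-k*v$ and let $k$
run through an approximate identity.

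Given a neighborhood $V$ of $0\in\Gamma$, a compact $H\subset G$ and
$\epsilon>0$, there is a function $g\ge0$ such that $\supp\widehat g$ is
compact and
\begin{equation}
\int_Gg\,dt=1,\qquad\supp\widehat g\subset V,\qquad
\|g(\cdot-s)-g\|_1\le\epsilon\quad(s\in H).
\label{fejer}
\end{equation}
By Plancherel's theorem one may take $g=|u|^2$, where $\|u\|_2=1$ and
$\widehat u$ is carried by a sufficiently small compact neighborhood
of $0$.

We now construct $R$.  Let $\Omega_G$ be the closed unit ball of
$L^\infty(G)$ in the weak-* topology, equipped with its Baire sets.  The
translations $\tau_t\omega=\omega(\cdot+t)$ form a jointly continuous
action of $G$ on this compact space.  Put $R_t\mu(A)=\mu(\tau_tA)$.  By
\cite[Example 2.1]{amss}, every Baire measure is weakly measurable, and
$R$ is sup path attaining with $c=C=1$.  For $\Phi\in\cC(\Omega_G)$ we
have
$$\int\Phi\,d(\nu*_R\mu)=\int\Big(\int_G\Phi\circ\tau_t\,d\nu(t)\Big)d\mu.$$
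The inner integral belongs to $\cC(\Omega_G)$, so $\mu\mapsto\nu*_R\mu$
is weak-* continuous.  The next proof is a variant of Furstenberg's
correspondence principle \cite{fur}.

\begin{prop}
\label{model}
Let $K\subset\Gamma$ be compact, $\nu\in M(G)$ and $\epsilon>0$.  There
is an $R$-continuous measure $\mu$ with $\|\mu\|\le1$,
$\spec_R(\mu)\subset K$ and $\|\nu*_R\mu\|\ge N_K(\nu)-2\epsilon$.
\end{prop}

\pf For $h\in\Omega_G$ and $f\in L^1(G)$, define a measure $J_hf$ by
$$\int\Phi\,d(J_hf)=\int_G\Phi(\tau_uh)f(u)\,du\qquad(\Phi\in\cC(\Omega_G)).$$
Then $\|J_hf\|\le\|f\|_1$ and $R_tJ_hf=J_h(f(\cdot+t))$.  It follows that
$\sigma*_RJ_hf=J_h(\sigma*f)$ for $\sigma\in M(G)$.

Choose $v\in L^1(G)$ with $\widehat v=1$ on an open set $U_0\supset K$,
and then $k\in L^1(G)$ with $\|k\|_1=1$ and
$\|\nu\|\,\|k*v-v\|_1\le\epsilon$.  For each open $U$ with
$K\subset U\subset U_0$, pick $f_U\in L^1_U$ with $\|f_U\|_1\le1$ and
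$\|\nu*f_U\|_1\ge N_K(\nu)-\epsilon$.  Since $v*f_U=f_U$, there is
$h_U\in\Omega_G$ with
$$\int_Gh_U\cdot(k*\nu*f_U)\,dt=\|k*\nu*f_U\|_1\ge N_K(\nu)-2\epsilon.$$
Put $\mu_U=J_{h_U}f_U$ and $\Phi(\omega)=\int_Gk\omega\,dt$.  The left
side above equals $\int\Phi\,d(\nu*_R\mu_U)$, and $\Phi$ is continuous,
bounded by $1$, and independent of $U$.

Direct the sets $U$ by reverse inclusion, and let $\mu$ be a weak-*
cluster point of $(\mu_U)$.  Then $\|\mu\|\le1$ and
$\|\nu*_R\mu\|\ge N_K(\nu)-2\epsilon$.  Also $v*_R\mu=\mu$, so $\mu$ is
$R$-continuous.  If $\gamma\notin K$, choose $f\in L^1(G)$ with
$\widehat f(\gamma)=1$ and $\widehat f=0$ near $K$.  Then $f*f_U=0$ for
all small $U$, so $f*_R\mu=0$ and $\gamma\notin\spec_R(\mu)$.
\qed

\section{Proof of the Main Theorem}

The first lemma is essentially contained in
\cite[Lemmas 3.2 and 3.3]{amss}.  For $F$ in the Bochner space
$L^1(G,M(\Sigma))$, we write $\nu*F=\int_GF(\cdot-s)\,d\nu(s)$.

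\begin{lemma}
\label{vector}
(a) Let $\mu$ be weakly measurable, $w\in L^1(G)$ and $A\in\Sigma$.  The
Fourier transform of $t\mapsto w(t)T_t\mu(A)$ vanishes off
$\spec_T(\mu)+\supp\widehat w$.\\
(b) If $F\in L^1(G,M(\Sigma))$ and $F(\cdot)(A)\in L^1_S$ for all
$A\in\Sigma$, then $\|\nu*F\|_1\le n_S(\nu)\|F\|_1$.
\end{lemma}

\pf (a) The value of the transform at $\chi$ is $f*_T\mu(A)$, where
$f(t)=w(-t)\chi(t)$.  The support of $\widehat f$ is
$\chi-\supp\widehat w$, so (\ref{kill}) applies.

(b) Almost all values of $\nu*F$ lie in a separable subspace of
$M(\Sigma)$.  Choose successively finer finite measurable partitions
$\Pi_m$ of $\Omega$ such that $\sum_{A\in\Pi_m}|\sigma(A)|$ increases to
$\|\sigma\|$ for all $\sigma$ in a countable dense subset of that
subspace, and hence for all $\sigma$ in it.  For each $m$,
$$\sum_{A\in\Pi_m}\|(\nu*F)(\cdot)(A)\|_1\le
n_S(\nu)\sum_{A\in\Pi_m}\|F(\cdot)(A)\|_1\le n_S(\nu)\|F\|_1.$$
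Monotone convergence finishes the proof.
\qed

For part (iii) we need a change of signs that is almost contractive on a
span of characters, yet far from every translation.  It is supplied by a
random linear code, as in the Gilbert--Varshamov argument.

\begin{lemma}
\label{code}
For each $\eta>0$ there are a group $G_0=\Z_2^m$, distinct characters
$r_1,\dots,r_n$ of $G_0$, and signs $\epsilon_1,\dots,\epsilon_n$ such
that\\
(a) $|\sum_jr_j(t)|\le\eta n$ for all $t\ne0$;\\
(b) $|\sum_j\epsilon_jr_j(t)|\le\eta n$ for all $t$;\\
(c) $\|\sum_j\epsilon_ja_jr_j\|_1\le(1+\eta)\|\sum_ja_jr_j\|_1$ for all
complex $a_j$.
\end{lemma}

\pf Call $(r_j)$ $q$-independent if $\prod_{j\in I}r_j\ne1$ whenever
$1\le|I|\le q$.  We claim that for some $q\ge2$, depending only on
$\eta$, property (c) holds for all $q$-independent families and all
signs.  Otherwise, for every $q$ there is a counterexample with
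$\sum|a_j|^2=1$.  Regard $|\sum a_jr_j|$ and $|\sum\epsilon_ja_jr_j|$ as
random variables, and multiply them by an independent random sign to get
symmetric variables $X_q$ and $Y_q$.  For $2l\le q$, their moments of
order $2l$ are the same as if the $r_j$ were independent.  Thus
$$\E X_q^{2l}=\E Y_q^{2l}\le1\cdot3\cdots(2l-1),\qquad \E X_q^2=1.$$
Along a subsequence, $X_q$ and $Y_q$ converge in law, together with all
their absolute moments.  The two limit laws have the same moments,
dominated by the Gaussian ones, so they coincide by Carleman's
criterion.  Hence $\E|X_q|$ and $\E|Y_q|$ have the same positive limit.
This contradicts $\E|Y_q|>(1+\eta)\E|X_q|$, and proves the claim.

Now let $m=\lceil(q+1)\log_2n\rceil$, and choose all the $r_j$ and
$\epsilon_j$ independently and uniformly.  The probability that $(r_j)$
is not $q$-independent is at most $n^q2^{-m}\le1/n$.  Each sum in (a) and
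(b) is a sum of $n$ independent random signs.  By Hoeffding's inequality,
(a) or (b) fails with probability at most $2^{m+2}e^{-\eta^2n/2}$.  For
large $n$ the two probabilities add up to less than $1$.
\qed

\pf[Proof of Theorem \ref{main}]
(i) Let $X$ be the closed subspace of $T$-continuous measures.  Suppose
first that $\sigma\in X$ has compact spectrum $K\subset S$.  Given an
open $U\supset K$, choose $g$ as in (\ref{fejer}) with
$K+\supp\widehat g\subset U$, and put $F(t)=g(t)T_t\sigma$.  Lemma
\ref{vector} gives
$$\|\nu*F\|_1\le n_U(\nu)\|F\|_1\le n_U(\nu)\sup_t\|T_t\sigma\|.$$
The formula $QF'=\int_GT_{-t}F'(t)\,dt$ defines an operator from
$L^1(G,X)$ to $X$ of norm at most $c$.  Since
$Q(F(\cdot-s))=T_{-s}\sigma$, we have $Q(\nu*F)=\nu*_T\sigma$.  Taking
the infimum over $U$, we obtain
\begin{equation}
\|\nu*_T\sigma\|\le c\,N_S(\nu)\sup_t\|T_t\sigma\|.
\label{cont}
\end{equation}

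Now let $\mu$ be as in the theorem.  Take $k\in L^1(G)$ with
$\supp\widehat k$ compact, and put $\sigma=k*_T\mu$.  By
(\ref{specconv}), the estimate (\ref{cont}) applies to $\sigma$.
Moreover $\|T_t\sigma\|=\|k(\cdot+t)*_T\mu\|\le c\|k\|_1\|\mu\|$.  For
measurable $h$ with $|h|\le1$, it follows that
$$\Big|\int_Gk(-t)\int_\Omega h\,d\big(T_t(\nu*_T\mu)\big)\,dt\Big|
=\Big|\int_\Omega h\,d(\nu*_T\sigma)\Big|
\le c^2N_S(\nu)\|k\|_1\|\mu\|.$$
These $k$ are dense in $L^1(G)$.  So the inner integral on the left has
norm at most $c^2N_S(\nu)\|\mu\|$ in $L^\infty(G)$, and (\ref{spa})
yields (\ref{new}).

(ii) Combine (i) with Proposition \ref{model}.

(iii) For $c=1$ the trivial group will do.  Otherwise fix $1<a<c$ and
$\eta>0$ with $a+\eta a(a-1)\le c$, and apply Lemma \ref{code}.  Let
$x=(1/n,\dots,1/n)\in\ell^1_n$, and define operators on $\ell^1_n$ by
$$D_t={\rm diag}(r_j(t)),\qquad Z={\rm diag}(\epsilon_j),\qquad
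Pz=\Big(\sum_jz_j\Big)x,\qquad B=I+(a-1)P.$$
Then $Bx=ax$ and $B^{-1}=I-(1-1/a)P$.

We first estimate the four operators $B^{\pm1}DB^{\pm1}$, where
$D={\rm diag}(d_j)$ has entries $\pm1$ whose mean $\rho$ satisfies
$|\rho|\le\eta$.  For real $\alpha,\beta$ of modulus at most $a-1$, and a
unit basis vector $e_i$,
$$(I+\alpha P)D(I+\beta P)e_i=d_ie_i+(\beta Dx+\alpha d_ix)+\alpha\beta\rho\,x.$$
The middle term has norm
$$\frac{1+\rho}2|\beta+\alpha d_i|+\frac{1-\rho}2|\beta-\alpha d_i|
\le(1+\eta)\max(|\alpha|,|\beta|).$$
Therefore
\begin{equation}
\|B^{\pm1}DB^{\pm1}\|\le1+(1+\eta)(a-1)+\eta(a-1)^2=a+\eta a(a-1)\le c.
\label{blocks}
\end{equation}

Let $G=G_0\times\Z_2$, and identify the $\ell^1$ sum
$\ell^1_n\oplus\ell^1_n$ with the measures on a set of $2n$ points.  Put
$$Y_{(t,0)}(z,z')=(D_tz,D_tz'),\qquad Y_{(t,1)}(z,z')=(D_tz',D_tz),\qquad
L(z,z')=(B^{-1}z,ZBZz'),$$
and let $T_u=LY_uL^{-1}$ for $u\in G$.  Explicitly,
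\begin{eqnarray*}
T_{(t,0)}(z,z')&=&\big(B^{-1}D_tBz,\ ZBD_tB^{-1}Zz'\big),\\
T_{(t,1)}(z,z')&=&\big(B^{-1}(ZD_t)B^{-1}Zz',\ ZB(ZD_t)Bz\big).
\end{eqnarray*}
Here $Z$ is an isometry and $T_{(0,0)}=I$.  By Lemma \ref{code},
(\ref{blocks}) applies to $D_t$ for $t\ne0$ and to $ZD_t$ for all $t$.
Hence $\|T_u\|\le c$ for every $u$.  As $G$ is finite, (\ref{spa}) holds
with $C=1$.

Let $S=\{r_1,\dots,r_n\}\times\widehat{\Z_2}$, which contains the
spectrum of every measure.  Choose $\nu_0\in M(G_0)$ with
$\widehat{\nu_0}(r_j)=\epsilon_j$, and put $\nu=\nu_0\otimes\delta_1$.  On
$L^1_S$, convolution with $\nu$ exchanges the two cosets of $G_0$ and
replaces $r_j$ by $\epsilon_jr_j$ on each.  Thus
$N_S(\nu)=n_S(\nu)\le1+\eta$.  On the other hand, for $\mu=(x,0)$,
$$\nu*_T\mu=L\big(\nu*_Y(ax,0)\big)=L(0,aZx)=(0,a^2Zx),$$
which has norm $a^2$.  It remains to divide $\nu$ by $1+\eta$, and to take
$a$ close to $c$ and $\eta$ small.
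\qed

The exponent $2$ cannot be lowered even in the principal case of
\cite{amss}, that of analytic measures.

\begin{ex}
{\rm Let $G=\R$, $S=[0,\infty)$ and $\Omega=[1,\Lambda]$ with its Borel
sets.  Let $D_t$ and $Z$ be multiplication by $e^{it\xi}$ and $\xi^i$.
Put $x=d\xi/(\xi\log\Lambda)$, $Pz=z(\Omega)x$ and $P'=ZPZ^{-1}$.  The
integrals $\int_1^\Lambda\xi^{\pm i-1}e^{it\xi}\,d\xi$ are bounded
uniformly in $t$ and $\Lambda$: use $|e^{it\xi}-1|\le|t|\xi$ where
$|t|\xi\le1$, and integrate by parts elsewhere.  So $\|PP'\|$ and
$\sup_t\|P'D_tP\|$ are $o(1)$ as $\Lambda\to\infty$.

Fix $a>1$, and put $\beta=1-1/a$ and $L=(I+(a-1)P')(I-\beta P)$.  Then
$$L=I-\beta P+(a-1)P'+o(1),\qquad L^{-1}=I-\beta P'+(a-1)P+o(1).$$
Expanding the product, we see that $T_t=LD_tL^{-1}$ satisfies
$\sup_t\|T_t\|\le4a+o(1)$.  This representation is norm continuous, so
$C=1$, and all spectra lie in $[1,\Lambda]$.  By cutting off $\xi^i$
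smoothly on $[1/2,1]$ and $[\Lambda,2\Lambda]$, we obtain $\nu\in L^1(\R)$
with $\widehat\nu(\xi)=\xi^i$ on $[1,\Lambda]$ and with each
$\xi^l\widehat\nu^{(l)}(\xi)$ bounded independently of $\Lambda$.  Such
multipliers are uniformly bounded on $H^1(\R)$ \cite[Chapter VII]{stein},
so $n_S(\nu)$ is at most an absolute constant.  Yet
$\nu*_Tx=LZL^{-1}x=a^2Zx+o(1)$.}
\end{ex}

\section{Transference up to the Boundary}

In this section we prove Theorem \ref{sets}, and then show that its
regularity assumptions cannot be dropped.  Since
$(\gamma\nu)*(\gamma f)=\gamma\cdot(\nu*f)$, the quantities $n_S(\nu)$ and
$N_S(\nu)$ are unchanged when $S$ and $\widehat\nu$ are translated
together.  In $\R^d$ the same is true of any invertible affine change of
variable.  This is enough for the first two cases, of which (a) is the
translation argument of \cite{amss}.

\medskip
\pf[Proof of Theorem \ref{sets}(a) and (b)]
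Let $K\subset S$ be compact.  In case (a) there are characters $\gamma$
arbitrarily near $0$ with $K+\gamma\subset S^\circ$.  For these,
\begin{equation}
N_K(\nu)\le n_{S^\circ-\gamma}(\nu)=n_{S^\circ}(\gamma\nu)
\le n_S(\nu)+\|\gamma\nu-\nu\|,
\label{shift}
\end{equation}
and the last term tends to $0$ with $\gamma$.

In case (b) we may assume that $0\in S^\circ$.  Let $B\supset K$ be an
open ball centered at $0$, and choose $f\in L^1(\R^d)$ with
$\widehat f=\widehat\nu$ on $B$.  For $0<r<1$, the open set
$U=B\cap r^{-1}S^\circ$ contains $K$, and $rU\subset B\cap S$.  With
$f_r(t)=r^df(rt)$, we get
$$N_K(\nu)\le n_U(f)=n_{rU}(f_r)\le n_S(\nu)+\|f_r-f\|_1.$$
Now let $r\to1$.
\qed

The remaining cases depend on the existence of an analytic function that
is close in $L^1$ to an anti-analytic one.  This is a form of the
classical unboundedness of the Riesz projection.

\begin{lemma}
\label{angle}
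For each $\epsilon>0$ there are $W_+,W_-\in L^1(\R)$ such that
$\|W_+\|_1=1$, $\|W_+-W_-\|_1\le\epsilon$, and the supports of
$\widehat{W_+}$ and $\widehat{W_-}$ are compact subsets of $(0,1]$ and
$[-1,0)$ respectively.
\end{lemma}

\pf Choose $v\in L^1(\R)$ with $\widehat v$ smooth, supported in $[-1,1]$,
and equal to $1$ on $[-\frac12,\frac12]$.  For $\Lambda>1$ put
$b(\xi)=\widehat v(\xi)-\widehat v(\Lambda\xi)$, and define
$\widehat{W_+}=b1_{(0,\infty)}$ and $\widehat{W_-}=-b1_{(-\infty,0)}$.
Then $\|W_+-W_-\|_1\le2\|v\|_1$.  On the other hand,
$$\log\Lambda=\int_0^1\frac{\widehat{W_+}(\xi)-\widehat{W_+}(-\xi)}{\xi}\,d\xi
=-2i\int_\R W_+(x)\int_0^1\frac{\sin x\xi}{\xi}\,d\xi\,dx.$$
The inner integral is bounded in $x$, so $\|W_+\|_1\to\infty$ as
$\Lambda\to\infty$.  Divide both functions by $\|W_+\|_1$.
\qed

\begin{defin}
Let $\Gamma=\R\times\Gamma_0$, and write $se=(s,0)$ for $s\in\R$.  A point
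$p$ of a set $S\subset\Gamma$ is movable along $e$ if there are an open
neighborhood $O$ of $p$, a sign $\kappa=\pm1$, and $\delta>0$ such that
$$(S\cap O)+\kappa se\subset S^\circ\qquad(0<s\le\delta).$$
\end{defin}

Interior points are always movable.  What matters is that the sign may
depend on the point.

\begin{prop}
\label{twosided}
Let $\mu$ be $R$-continuous, with compact spectrum $K\subset S$.  If every
point of $K$ is movable along $e$, then
$\|\nu*_R\mu\|\le n_S(\nu)\|\mu\|$ for all $\nu\in M(G)$.
\end{prop}

\pf Write $G=\R\times G_0$, where $G_0$ is dual to $\Gamma_0$.  By
compactness, there are open sets $O_+,O_-$ covering $K$, and $\delta>0$,
such that $(S\cap O_\pm)\pm se\subset S^\circ$ for $0<s\le\delta$.  Choose
$v_\pm\in L^1(G)$ with $\widehat{v_\pm}$ compactly supported in $O_\pm$
and $\widehat{v_+}+\widehat{v_-}=1$ near $K$.  Put $\mu_\pm=v_\pm*_R\mu$.
Then $\mu=\mu_++\mu_-$, and $K_\pm=\spec_R(\mu_\pm)$ is a compact subset
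of $S\cap O_\pm$.  This decomposition stays fixed for the rest of the
proof.

Let $\epsilon>0$, and take a compact $H\subset G$ with
$|\nu|(G\setminus H)\le\epsilon$.  With $W_\pm$ as in Lemma \ref{angle},
define
$$w_\pm(x,y)=rW_\pm(rx)\,g(y)\qquad(x\in\R,\ y\in G_0),$$
where $r$ and $g$ are chosen as follows.  First take $0<r\le\delta$ so
small that $\|W_+(\cdot-rx)-W_+\|_1\le\epsilon$ for all $(x,y)\in H$.
The sets $K_\pm+(r\supp\widehat{W_\pm})e$ are compact subsets of
$S^\circ$.  So by (\ref{fejer}), applied on $G_0$, we can then choose $g$
in such a way that
$$K_\pm+\supp\widehat{w_\pm}\subset S,\qquad
\|w_+(\cdot-s)-w_+\|_1\le2\epsilon\quad(s\in H).$$
We also have $\|w_+\|_1=1$ and $\|w_+-w_-\|_1\le\epsilon$.  Consider the
functions
$$F(t)=w_+(t)R_t\mu_++w_-(t)R_t\mu_-,\qquad F_0(t)=w_+(t)R_t\mu,\qquad
F_1(t)=w_+(t)R_t(\nu*_R\mu).$$
Lemma \ref{vector} gives $\|\nu*F\|_1\le n_S(\nu)\|F\|_1$.  Because $R$
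acts by isometries,
$$\|F_0\|_1=\|\mu\|,\qquad\|F_1\|_1=\|\nu*_R\mu\|,\qquad
\|F-F_0\|_1\le\epsilon\|\mu_-\|.$$
Finally,
$(\nu*F_0-F_1)(t)=\int_G(w_+(t-s)-w_+(t))R_{t-s}\mu\,d\nu(s)$, so that
$$\|\nu*F_0-F_1\|_1\le2\epsilon(\|\nu\|+1)\|\mu\|.$$
Together these estimates give
$$\|\nu*_R\mu\|\le n_S(\nu)\big(\|\mu\|+\epsilon\|\mu_-\|\big)
+\epsilon\|\nu\|\|\mu_-\|+2\epsilon(\|\nu\|+1)\|\mu\|.$$
Since $\mu_-$ does not depend on $\epsilon$, the result follows.
\qed

\pf[Proof of Theorem \ref{sets}(c)]
By the structure theorem \cite[Section 2.4]{rudin}, $\Gamma$ has an open
subgroup that is the product of some $\R^d$ and a compact group.  The map
$\psi$ vanishes on the compact factor.  If it also vanishes on $\R^d$,
then it is locally constant, $\psi^{-1}(E)$ is open, and (a) applies.
Otherwise there is a continuous homomorphism $\theta:\R\to\Gamma$ with
$\psi\circ\theta$ the identity.  We may then identify $\Gamma$ with
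$\R\times\ker\psi$, and $S=\psi^{-1}(E)$ with $E\times\ker\psi$.  Near
each of its points $s$, the set $E$ coincides with $\R$, $[s,\infty)$ or
$(-\infty,s]$.  So every point of $S$ is movable along $e$.  Propositions
\ref{model} and \ref{twosided} give $N_K(\nu)\le n_S(\nu)$ for every
compact $K\subset S$.
\qed

We turn to a closed $\cC^2$ domain $S\subset\R^2$.  Here $e$ can be any
unit vector, but a boundary point whose tangent is parallel to $e$ need
not be movable.  We shall remove such points from the spectrum.

Fix an $R$-continuous measure $\mu$ with compact spectrum $K\subset S$.
Let $(t_j)$ be dense in $\R^2$, put $\lambda=\sum_j2^{-j}|R_{t_j}\mu|$,
and identify $L^1(\lambda)$ with a closed space of measures.  By
continuity it contains every $R_t\mu$.  Hence it contains every
$R_t\lambda$, and so it is invariant under $R$.  Call
$\phi\in L^\infty(\lambda)$ an {\em eigenfunction at\/} $p\in\R^2$ if
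$$\int\phi\,d(R_t\sigma)=e^{ip\cdot t}\int\phi\,d\sigma
\qquad(\sigma\in L^1(\lambda),\ t\in\R^2).$$
Equivalently, for each $t$ we have
$\phi\circ\tau_{-t}=e^{ip\cdot t}\phi$ almost everywhere.  Thus
multiplying eigenfunctions adds the corresponding points, and conjugation
changes $p$ to $-p$.  Say that $p$ is {\em charged\/} if
$\int\phi\,d\mu\ne0$ for some eigenfunction $\phi$ at $p$.  Since
$\int\phi\,d(f*_R\mu)=\widehat f(p)\int\phi\,d\mu$, every charged point
belongs to $K$.

The next proof uses the topology that eigenvalues inherit from their
eigenfunctions, a device familiar in nonsingular ergodic theory (see
\cite{an}).

\begin{lemma}
\label{charged}
The tangent lines to $\partial S$ at the charged points of $\partial S$
have at most countably many directions.
\end{lemma}

\pf Suppose not.  Then there is an uncountable set $\Delta$ of charged
boundary points, no two of which have parallel tangents.  If $\phi$ is an
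eigenfunction at $p$, so is $\phi^s=(\phi/|\phi|)1_{\{|\phi|>s\}}$ for
each $s>0$, and $\phi=\int_0^\infty\phi^s\,ds$.  So for each $p\in\Delta$
we can choose an eigenfunction $\phi_p$ at $p$ such that $|\phi_p|$ takes
only the values $0$ and $1$, and $a_p=|\int\phi_p\,d\mu|>0$.

The compact space $\Omega_{\R^2}$ is metrizable, so $L^1(|\mu|)$ is
separable.  Hence $\Delta$ is separable in the metric
$$d(p,q)=|p-q|+\int|\phi_p-\phi_q|\,d|\mu|.$$
After discarding countably many points, we may assume that $(\Delta,d)$
has no isolated point.  Fix $p\in\Delta$.  Choose $q\ne p$ with
$d(p,q)<a_p/4$, and then $q_n\ne q$ with $d(q_n,q)\to0$ and
$d(p,q_n)<a_p/4$.  Put $x_n=q_n-q$.  The functions
$$\phi_p\phi_{q_n}\overline{\phi_q}\qquad\mbox{and}\qquad
\phi_p\phi_q\overline{\phi_{q_n}}$$
are eigenfunctions at $p+x_n$ and $p-x_n$.  In $L^1(|\mu|)$, each is
within $a_p/2$ of $\phi_p|\phi_p|^2=\phi_p$.  So both points $p\pm x_n$
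are charged, and therefore lie in $S$.

Let $\varrho_p$ and $\varrho_q$ be defining functions for $S$ near $p$ and
$q$.  From $\varrho_p(p\pm x_n)\ge0=\varrho_p(p)$ we get
$\nabla\varrho_p(p)\cdot x_n=o(|x_n|)$.  From
$\varrho_q(q+x_n)=0=\varrho_q(q)$ we get
$\nabla\varrho_q(q)\cdot x_n=o(|x_n|)$.  Any limit point of $x_n/|x_n|$
is thus tangent to $\partial S$ at both $p$ and $q$, contrary to the
choice of $\Delta$.
\qed

\pf[Proof of Theorem \ref{sets}(d)]
By Proposition \ref{model}, it suffices to prove that
$\|\nu*_R\mu\|\le n_S(\nu)\|\mu\|$ for the measure $\mu$ fixed above.  The
tangent direction is a $\cC^1$ map from the one-dimensional manifold
$\partial S$ to the projective line.  By Sard's theorem, almost every
direction is a regular value.  The preimage of a regular value is closed
and discrete, so it meets $K$ in a finite set.  In view of Lemma
\ref{charged}, we can therefore choose a unit vector $e$ that is tangent
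at only finitely many points $p_1,\dots,p_m$ of $K\cap\partial S$, none of
them charged.  At any other point of $K\cap\partial S$ we have
$\nabla\varrho\cdot e\ne0$, so that point is movable along $e$, with the
sign of $\nabla\varrho\cdot e$.

Choose $k\in L^1(\R^2)$ with $\widehat k=1$ near $0$, and put
$k_r^p(t)=r^2e^{ip\cdot t}k(rt)$.  For $\sigma\in L^1(\lambda)$ and
$t\in\R^2$,
$$\|k_r^p*_R(R_t\sigma-e^{ip\cdot t}\sigma)\|\le
\|k(\cdot+rt)-k\|_1\|\sigma\|\longrightarrow0\qquad(r\to0).$$
If $p$ is not charged, the Hahn--Banach theorem places $\mu$ in the closed
linear span of the measures $R_t\sigma-e^{ip\cdot t}\sigma$.  As
$\|k_r^p\|_1=\|k\|_1$, it follows that $k_r^p*_R\mu\to0$.  Let $\delta_0$
be the unit mass at $0$, and put
$$\mu_r=\big((\delta_0-k_r^{p_1})*\cdots*(\delta_0-k_r^{p_m})\big)*_R\mu.$$
Expanding the product shows that $\mu_r\to\mu$ in norm.  Each $\mu_r$ is
$R$-continuous, and by (\ref{specconv}) its spectrum is a compact subset
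of $K\setminus\{p_1,\dots,p_m\}$.  Proposition \ref{twosided} gives
$\|\nu*_R\mu_r\|\le n_S(\nu)\|\mu_r\|$, and we let $r\to0$.
\qed

\begin{rem}
{\rm If a loss depending on $S$ is allowed, much less is needed.  Let $S$
be compact, and suppose it is covered by open sets $O_1,\dots,O_m$, each
satisfying $(S\cap O_j)+\gamma\subset S^\circ$ for suitable $\gamma$
arbitrarily near $0$.  The closure of any bounded Lipschitz domain in
$\R^d$ is of this kind.  By (\ref{shift}),
$N_{S\cap O_j}(\nu)\le n_S(\nu)$.  Take $v_j\in L^1(G)$ with
$\supp\widehat{v_j}\subset O_j$ and $\sum\widehat{v_j}=1$ near $S$.  Split
the measure of Proposition \ref{model} as $\sum v_j*_R\mu$, and apply
Theorem \ref{main}(i) to each term.  This gives
$N_S(\nu)\le(\sum_j\|v_j\|_1)\,n_S(\nu)$.}
\end{rem}

Our last example shows that such a loss does occur, and that it can be
infinite.  It uses the following consequence of Littlewood--Paley theory,
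whose proof is given afterwards.  A {\em dyadic box\/} is a product of
intervals $[2^{k-1},2^{k+1}]$ with $k\in\Z$.

\begin{lemma}
\label{lp}
There is a constant $a_0$ with the following property.  Let $d=1$ or $2$,
and let $E_0,\dots,E_{n-1}\subset[0,\infty)^d$ be such that no dyadic box
meets two of them.  Then
$\|\sum_j\epsilon_jh_j\|_1\le a_0\|\sum_jh_j\|_1$ for all
$h_j\in L^1_{E_j}(\R^d)$ and all signs $\epsilon_j$.
\end{lemma}

\begin{ex}
\label{counter}
{\rm (a) Let $n=2m-1$ and $\delta=1/(4\pi n)$.  For $0\le j<n$ define a
compact set $E_j\subset[0,\delta]^d$ as follows.  If $d=2$, it is the
triangle
$$E_j=\{\xi:\ 0\le\xi_1\le\delta,\ \ 64^{-j}\xi_1/2\le\xi_2\le64^{-j}\xi_1\}.$$
If $d=1$, it consists of $0$ and of all the intervals
$[16^{-l},2\cdot16^{-l}]\subset[0,\delta]$ with $l\equiv j\pmod n$.  Lemma
\ref{lp} applies in both cases, since on a dyadic box $\xi_1$ varies by a
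factor of $4$ and $\xi_2/\xi_1$ by a factor of $16$.  Let $e$ be the first
coordinate vector, and put $S=\bigcup_j(je+E_j)$.  Given signs
$\epsilon_j$, choose $\nu\in L^1(\R^d)$ with $\widehat\nu=\epsilon_j$ on
$je+[0,\delta]^d$.  We claim that, for suitable signs,
\begin{equation}
n_S(\nu)\le3a_0\qquad\mbox{and}\qquad N_S(\nu)\ge\sqrt n/3.
\label{gap}
\end{equation}

Each $f\in L^1_S$ can be written as $\sum_je^{ijx_1}h_j(x)$ with
$h_j\in L^1_{E_j}$.  Put
$$[f]=\frac1{2\pi}\int_0^{2\pi}\Big\|\sum_je^{iju}h_j\Big\|_1du
=\frac1{2\pi}\int_0^{2\pi}\int_{\R^d}\Big|\sum_je^{ij(x_1+u)}h_j(x)\Big|\,dx\,du.$$
Then $\|h_j\|_1\le[f]$.  By Bernstein's inequality, the last sum differs
in $L^1(\R^d)$ from $f(\cdot+ue)$ by at most
$$\sum_j\|h_j(\cdot+ue)-h_j\|_1\le2\pi\delta n[f]=[f]/2.$$
So $\frac12[f]\le\|f\|_1\le\frac32[f]$.  Lemma \ref{lp} gives
$[\nu*f]\le a_0[f]$, and the first half of (\ref{gap}) follows for all
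signs.

For the second half, let $b_j=1-|j-m+1|/m$.  The shifted Fej\'er kernel
$\sum_jb_je^{iju}$ has norm $1$ in $L^1(\T)$, and $\sum_jb_j^2\ge n/3$.  By
Khintchine's inequality, with constant $1/\sqrt3$, there are signs for
which $\|\sum_j\epsilon_jb_je^{iju}\|_1\ge\sqrt n/3$.  Let $t\in\R^d$ act
on $M(\T)$ by rotation through $t_1$.  The kernel then has spectrum
$\{0,e,\dots,(n-1)e\}\subset S$, and Theorem \ref{main}(i) gives
$N_S(\nu)\ge\sqrt n/3$.

In particular, for large odd $n$ there is a union of $n$ disjoint closed
triangles that is not a transference set.  By Theorem \ref{sets}, a
single triangle is one, and so is any finite union of disjoint closed
discs.

(b) Take $d=1$ and $n=2l+1$ in (a).  By an affine change of variable we
obtain $S_l\subset[4^{-l},2\cdot4^{-l}]$ and $\nu_l$ satisfying
(\ref{gap}).  The set $S=\{0\}\cup\bigcup_{l\ge1}S_l$ is compact, and is
the closure of its interior.  Choose $v\in L^1(\R)$ with $\widehat v=1$ on
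$[1,2]$ and $\supp\widehat v\subset(\frac12,4)$, and define
$\widehat{v_l}(\xi)=\widehat v(4^l\xi)$.  Convolution with $v_l$ maps
$L^1_S$ into $L^1_{S_l}$, so $n_S(v_l*\nu_l)\le3a_0\|v\|_1$.  The
transforms of $v_l*\nu_l$ and $\nu_l$ agree on $S_l$, so the Fej\'er
kernel argument still gives $N_S(v_l*\nu_l)\ge\sqrt{2l+1}/3$.  By Theorem
\ref{main}(ii), no inequality of the form
$\|\nu*_R\mu\|\le M\,n_S(\nu)\|\mu\|$ holds for all $\nu$ and all $\mu$
with spectrum in $S$.}
\end{ex}

\pf[Proof of Lemma \ref{lp}]
Choose a smooth $\zeta\ge0$ supported in $[\frac12,2]$ with
$\sum_k\zeta(2^{-k}\xi)=1$ for $\xi>0$, and let $\Delta_k$ be the
multiplier operator with symbol $\zeta(2^{-k}\xi)$.  The
Littlewood--Paley characterization of $H^1$ \cite[Chapter 2]{graf} states
that
$$\|f\|_1\approx\Big\|\Big(\sum_k|\Delta_kf|^2\Big)^{1/2}\Big\|_1
\qquad(f\in L^1_{[0,\infty)}(\R)),$$
with constants independent of $f$.  By Khintchine's inequality, the right
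side is comparable to the increasing limit of
$\E\|\sum_{|k|\le M}\pm\Delta_kf\|_1$, the signs being random.  If
$f\in L^1_{[0,\infty)^2}(\R^2)$, apply this in each variable in turn,
and then use Khintchine's inequality for double sums.  The result is the
same equivalence with the operators $\Delta_k\otimes\Delta_l$ in place of
$\Delta_k$.  In either dimension, each of these operators annihilates all
but at most one of the $h_j$.  So $\sum\epsilon_jh_j$ and $\sum h_j$ have
the same square function.
\qed

\end{document}
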